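# A short proof of the cutoff profile for the simple exclusion process on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary and self-contained proof of Lacoin's theorem on the exclusion process with $N$ particles on the circle with $2N$ sites: the total-variation distance to equilibrium from the worst initial condition satisfies
$$\lim_{N\to\infty} d^N\Big(\frac{N^2}{2\pi^2}\log N+\frac{N^2}{\pi^2}s\Big)=\operatorname{erf}\Big(\frac{\sqrt2}{\pi}e^{-s}\Big).$$
We show that in the cutoff window the density of the process is close in $L^2$ to $\prod_x(1+u(x)\eta(x))$, where $u$ solves the discrete heat equation. This follows from one eigenvalue bound and one application of Duhamel's formula.

## 1. Introduction

The simple exclusion process describes random walkers on a graph which are not allowed to share a site [12]. Its law converges to the uniform measure, and we are interested in the exact shape of this convergence in total variation.

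On a half-filled circle with $2N$ sites, mixing takes a time of order $N^2\log N$ (Wilson [15], Morris [14]). Lacoin showed that the distance falls from one to zero in a window of width $N^2$ [11], and computed the profile of this fall [10]. His proof builds a monotone coupling of height functions and bounds its coalescence time by a multiscale analysis. It also needs fluctuation estimates from [11] and a series of estimates on tilted measures.

Several related results have appeared since. Gonçalves, Jara, Marinho and Menezes [8] obtained the profile on the segment with reservoirs, for product initial laws, by the relative entropy method. Chen [4] obtained it on tori of dimension at least two (see also the earlier preprint [3]). He approximates the density in $L^2$ by a calibrated tilt, treating each fixed degree with Schur complement and Duhamel estimates, and the high degrees with the strong Rayleigh property. Hermon, Kozma and Salez [9] gave a short spectral proof of cutoff on a large class of graphs. It relies on the octopus inequality [1], and gives the window but not the profile.

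The present paper obtains the profile on the circle by a direct computation. The moments $\mathbb E\prod_{x\in A}\eta_t(x)$ solve a linear equation, and the products $\prod_{x\in A}\mathbb E\,\eta_t(x)$ solve the same equation with an explicit source term. Once the effect of particle conservation is projected out, Duhamel's formula compares the two in all degrees at once. This gives the upper and the lower bound together, for every initial condition. We need no coupling, concentration inequality, negative dependence or octopus inequality, and no result from the papers above is used as an input.

The closest earlier works are [9] and [4]. Our eigenvalue bound (Proposition 4.2) is a version for the circle of the central estimate of [9], and it is likewise proved by comparison with exchanges driven by the heat kernel. Here a triangle inequality replaces the octopus inequality, and an extension by zero replaces their auxiliary jump-over process. A degree-by-degree $L^2$ comparison with independent particles appears in [4]. What is new is that one explicit estimate (Proposition 4.3) covers every degree, with no truncation and no analysis of low-lying eigenspaces.

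## 2. Model and results

### 2.1. The process

Let $N\ge2$ and $\mathbb Z_{2N}=\mathbb Z/2N\mathbb Z$. We write $+1$ for a particle and $-1$ for an empty site, so that the state space is
$$\Omega_N=\Big\{\eta\in\{-1,1\}^{\mathbb Z_{2N}}:\ \sum_x\eta(x)=0\Big\}.$$
Let $\tau_{x,y}$ be the transposition of the sites $x$ and $y$ (the identity if $x=y$). It acts on configurations, on sets of sites, and on functions of either. The exclusion process has generator
$$\mathcal L_Nf(\eta)=\sum_{x\in\mathbb Z_{2N}}\big(f(\tau_{x,x+1}\eta)-f(\eta)\big).\tag{2.1}$$
We denote by $\mu_N$ the uniform measure on $\Omega_N$ and by $P_t^\chi$ the law at time $t$ of the process started from $\chi$. We write $\nu(f)$ for the expectation of $f$ under $\nu$, and set
$$\|\nu-\mu_N\|_{\rm TV}=\mu_N\Big(\Big(1-\frac{d\nu}{d\mu_N}\Big)_+\Big),\qquad d^N(t)=\max_{\chi\in\Omega_N}\|P_t^\chi-\mu_N\|_{\rm TV}.\tag{2.2}$$

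### 2.2. The mixing time profile

Our aim is to prove the main theorem of [10]. Recall that $\operatorname{erf}(a)=\frac2{\sqrt\pi}\int_0^ae^{-y^2}dy$.

**Theorem 2.1** (Lacoin). *For every $s\in\mathbb R$,*
$$\lim_{N\to\infty} d^N\Big(\frac{N^2}{2\pi^2}\log N+\frac{N^2}{\pi^2}s\Big)=\operatorname{erf}\Big(\frac{\sqrt2}{\pi}e^{-s}\Big).$$

### 2.3. The description of $P_t^\chi$ in the cutoff window

Let $p_t$ be the heat kernel on $\mathbb Z_{2N}$. Thus $p_t(x,\cdot)$ is the law of $x+X_t-Y_t$, where $X_t$ and $Y_t$ are independent Poisson variables of mean $t$. Its eigenfunctions are $x\mapsto e^{i\pi jx/N}$ for $-N<j\le N$, with eigenvalues $e^{-\lambda_jt}$, where
$$\lambda_j=4\sin^2\frac{\pi j}{2N},\qquad \lambda:=\lambda_1=\frac{\pi^2}{N^2}\big(1+O(N^{-2})\big).$$
We have $\lambda_j\ge|j|\lambda$, because $\lambda_2/\lambda=4\cos^2\frac\pi{2N}\ge2$ and $\lambda_j/\lambda\ge4j^2/\pi^2\ge|j|$ for $|j|\ge3$. Summing a geometric series gives
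$$|2Np_t(x,y)-1|\le\frac2{e^{\lambda t}-1}.\tag{2.3}$$

Given $\chi\in\Omega_N$, let $u_t=p_t\chi$ be the solution of the discrete heat equation started from $\chi$. Norms on $\mathbb Z_{2N}$ refer to the counting measure. Since $\chi$ has zero sum, so does $u_t$, and
$$\|u_t\|_2^2\le2Ne^{-2\lambda t},\qquad \|u_t\|_\infty\le\min\Big(1,\frac2{e^{\lambda t}-1}\Big)\le3e^{-\lambda t}.\tag{2.4}$$

For a function $u$ on $\mathbb Z_{2N}$ and a set of sites $A$, we write
$$u^A=\prod_{x\in A}u(x),\qquad g_u(\eta)=\prod_{x\in\mathbb Z_{2N}}\big(1+u(x)\eta(x)\big)=\sum_Au^A\eta^A.$$
We fix $K>0$ and consider times $T\ge0$ in the window
$$\big|\lambda T-\tfrac12\log N\big|\le K.\tag{2.5}$$
Throughout, $C$ denotes a constant which depends only on $K$ and may change from line to line.

**Proposition 2.2.** *For all $\chi\in\Omega_N$ and all $T$ satisfying (2.5),*
$$\Big\|\frac{dP_T^\chi}{d\mu_N}-g_{u_T}\Big\|_{L^2(\mu_N)}\le CN^{-1/4}\log N.$$

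To deduce the theorem, we combine this with a statement about the equilibrium measure alone.

**Lemma 2.3.** *Let $N\to\infty$ along any subsequence. Let $u=u^{(N)}$ be real functions on $\mathbb Z_{2N}$ with zero sum, such that $\|u\|_\infty\to0$ and $\|u\|_2\to\sigma\in[0,\infty)$. Then*
$$\mu_N\big((1-g_u)_+\big)\to\operatorname{erf}(\sigma/\sqrt8).$$

**Remark 2.4.** Proposition 2.2 takes the place of [10, Proposition 2.3]. That statement also covers some times before the window, which Theorem 2.1 does not need and which we do not treat. Inside the window, ours holds in a stronger norm, and the error is polynomially small instead of $(\log\log N)^{-1}$.

### 2.4. Organization of the paper

Section 3 derives Theorem 2.1 from Proposition 2.2 and proves Lemma 2.3. Section 4 reduces Proposition 2.2 to three statements, which are proved in Sections 5, 6 and 7.

## 3. The cutoff profile

### 3.1. Proof of Theorem 2.1

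Let $T=\frac{N^2}{2\pi^2}\log N+\frac{N^2}{\pi^2}s$. Then $\lambda T=\frac12\log N+s+o(1)$, so (2.5) holds for large $N$ with $K=|s|+1$. Set
$$b(\chi)=\frac1N\Big|\sum_x\chi(x)e^{i\pi x/N}\Big|=\max_{\theta}\frac1N\sum_x\chi(x)\sin\Big(\frac{\pi x}N+\theta\Big)\in[0,2].$$
Parseval's identity and the bound $\lambda_j\ge2\lambda$ for $|j|\ge2$ give, uniformly in $\chi$,
$$\|u_T\|_2^2=Nb(\chi)^2e^{-2\lambda T}+O(Ne^{-4\lambda T})=b(\chi)^2e^{-2s}+o(1).$$
Also $\|u_T\|_\infty\to0$ by (2.4).

By Proposition 2.2, we may replace the density of $P_T^\chi$ by $g_{u_T}$ in (2.2), with an error $o(1)$. Lemma 2.3 applies along every subsequence of initial conditions on which $b(\chi)$ converges. By compactness of $[0,2]$, it follows that
$$\max_{\chi\in\Omega_N}\Big|\,\|P_T^\chi-\mu_N\|_{\rm TV}-\operatorname{erf}\Big(\frac{b(\chi)e^{-s}}{\sqrt8}\Big)\Big|\to0.\tag{3.1}$$

Finally, $\frac1N\sum_x|\sin(\frac{\pi x}N+\theta)|\to\frac4\pi$ uniformly in $\theta$, so $\max_\chi b(\chi)\le\frac4\pi+o(1)$. Placing the particles on $\{1,\dots,N\}$ and taking $\theta=0$ gives the matching lower bound. Since $\operatorname{erf}$ is continuous and increasing and $\frac4{\pi\sqrt8}=\frac{\sqrt2}\pi$, the theorem follows from (3.1). ∎

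### 3.2. Proof of Lemma 2.3

Let $Z=\sum_xu(x)\eta(x)$ and fix $z\in\mathbb C$. Since $\eta(x)^2=1$ and $\sum_x|u(x)|^3\to0$, expanding the logarithm gives, uniformly in $\eta$,
$$g_{zu}(\eta)=\exp\big(zZ-z^2\sigma^2/2+o(1)\big).\tag{3.2}$$
We first use this to show that $Z$ is asymptotically Gaussian, a classical device (see [13]). By exchangeability,
$$\mu_N(g_{zu})=\sum_kz^km_ke_k,\qquad\text{where } m_k=\mu_N(\eta^{\{1,\dots,k\}}),\quad e_k=\sum_{|A|=k}u^A.$$
We have $|m_k|\le1$. For fixed $k\ge1$ we have $m_k\to0$, because $k$ given coordinates converge in law to independent symmetric signs.

Next, $e_k$ is the coefficient of $\zeta^k$ in $\prod_x(1+\zeta u(x))$. This polynomial has modulus at most $\exp(|\zeta|^2\|u\|_2^2/2)$, because $u$ has zero sum and
$$|1+\zeta u(x)|^2\le\exp\big(2u(x)\operatorname{Re}\zeta+|\zeta|^2u(x)^2\big).$$
Cauchy's estimate gives $|e_k|\le r^{-k}\exp(r^2\|u\|_2^2/2)$ for every $r>0$. Taking $r>|z|$, we obtain $\mu_N(g_{zu})\to1$ by dominated convergence.

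With $z=i\xi$ and $\xi\in\mathbb R$, (3.2) now yields $\mu_N(e^{i\xi Z})\to e^{-\xi^2\sigma^2/2}$. Hence $Z$ converges in law to $\sigma G$, where $G$ is a standard Gaussian. With $z=1$, (3.2) then gives
$$\mu_N\big((1-g_u)_+\big)\to\mathbb E\big(1-e^{\sigma G-\sigma^2/2}\big)_+=\mathbb P(G\le\sigma/2)-\mathbb P(G+\sigma\le\sigma/2)=\operatorname{erf}(\sigma/\sqrt8).\qquad∎$$

## 4. Decomposing the proof of Proposition 2.2

### 4.1. Why compare with a product?

Let $\mathcal F$ be the space of real functions on the subsets of $\mathbb Z_{2N}$, with scalar product $\langle h,h'\rangle=\sum_Ah(A)h'(A)$ and norm $\|\cdot\|$. Let $\mathcal F_k$ consist of the functions supported on sets of size $k$, and let $h^{(k)}$ be the component of $h$ in $\mathcal F_k$. To $h\in\mathcal F$ we associate the polynomial
$$\Phi h(\eta)=\sum_Ah(A)\eta^A.$$
The monomials $\eta^A$ are orthonormal for the uniform measure on $\{-1,1\}^{\mathbb Z_{2N}}$. Therefore
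$$\mu_N\big((\Phi h)^2\big)\le4^N\binom{2N}N^{-1}\|h\|^2\le2\sqrt N\,\|h\|^2.\tag{4.1}$$

We shall compare the two elements of $\mathcal F$ given by
$$v_t(A)=P_t^\chi(\eta^A),\qquad w_t(A)=u_t^A.$$
They agree at $t=0$, and $\Phi w_t=g_{u_t}$. Expanding $\|u_t\|_2^{2k}$ and using (2.4), we see that
$$\|w_t^{(k)}\|^2\le\frac{\|u_t\|_2^{2k}}{k!}\le\frac{(2Ne^{-2\lambda t})^k}{k!}.\tag{4.2}$$

The difference $v_t-w_t$ is not small. Even at equilibrium it equals $-1/(2N-1)$ on every pair of sites, which gives a norm of order one. This discrepancy comes from the conservation of particles, and we remove it by a projection. Define
$$Dh(A)=\sum_{x\notin A}h(A\cup\{x\}),\qquad \mathcal H_k=\mathcal F_k\cap\ker D.$$
The elements of $\mathcal H_k$ are called *harmonic*. Let $Q_k$ be the orthogonal projection of $\mathcal F$ onto $\mathcal H_k$.

### 4.2. The three steps

The first statement says that the density of a measure on $\Omega_N$ can be read from the harmonic part of its moments.

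**Proposition 4.1.** *There are $c_0,\dots,c_N\in(0,1]$ such that $\Pi=\sum_{k=0}^Nc_kQ_k$ has the following properties.*

(i) *If $\nu$ is a probability measure on $\Omega_N$ and $v(A)=\nu(\eta^A)$, then $d\nu/d\mu_N=\Phi\Pi v$ on $\Omega_N$.*

(ii) *For $0\le k\le2N$ and $h\in\mathcal F_k$, we have $\|h-\Pi h\|\le\|Dh\|+\frac kN\|h\|$.*

The second statement concerns the self-adjoint operator
$$L=\sum_{x}(\tau_{x,x+1}-1)$$
on $\mathcal F$. Transpositions commute with $D$, so $L$ preserves $\mathcal H_k$ and commutes with $Q_k$. When $k\ll N$, the decay rate on $\mathcal H_k$ is almost $k$ times that of a single walker.

**Proposition 4.2.** *For $1\le k\le N$ and $h\in\mathcal H_k$,*
$$\langle h,-Lh\rangle\ge(1-\varepsilon_k)k\lambda\|h\|^2,\qquad\text{where }\ \varepsilon_k=\min\Big(4\Big(\frac kN\Big)^{1/3},\frac{19}{20}\Big).$$

We use this bound to show that the harmonic parts of $v_T$ and $w_T$ are close.

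**Proposition 4.3.** *For all $\chi\in\Omega_N$ and all $T$ satisfying (2.5),*
$$\sum_{k=0}^N\|Q_k(v_T-w_T)\|\le CN^{-1/2}\log N.$$

*Proof of Proposition 2.2.* By Proposition 4.1(i), we have on $\Omega_N$
$$\frac{dP_T^\chi}{d\mu_N}-g_{u_T}=\Phi\big[\Pi(v_T-w_T)-(w_T-\Pi w_T)\big].\tag{4.3}$$
Proposition 4.3 gives $\|\Pi(v_T-w_T)\|\le CN^{-1/2}\log N$. For the other term, since $u_T$ has zero sum,
$$Dw_T(A)=w_T(A)\sum_{x\notin A}u_T(x)=-w_T(A)\sum_{x\in A}u_T(x).$$
Hence $\|D(w_T^{(k)})\|\le k\|u_T\|_\infty\|w_T^{(k-1)}\|$. In the window, (2.4) and (4.2) give $\|u_T\|_\infty\le CN^{-1/2}$ and $\|w_T^{(k)}\|\le C^k/\sqrt{k!}$. So Proposition 4.1(ii) yields
$$\|w_T-\Pi w_T\|\le\sum_{k=1}^{2N}\Big(k\|u_T\|_\infty\|w_T^{(k-1)}\|+\frac kN\|w_T^{(k)}\|\Big)\le CN^{-1/2}.$$
The bracket in (4.3) therefore has norm at most $CN^{-1/2}\log N$, and (4.1) concludes the proof. ∎

## 5. Proof of Proposition 4.1

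The harmonic decomposition of functions on $\Omega_N$ is classical (see [5, 7]). We include the short argument, as we need its constants.

The adjoint of $D$ is $Uh(A)=\sum_{x\in A}h(A\setminus\{x\})$. Hence $\mathcal F_0=\mathcal H_0$, and for $k\ge1$ there is an orthogonal decomposition
$$\mathcal F_k=\mathcal H_k\oplus U\mathcal F_{k-1}.\tag{5.1}$$
The sums defining $DUh(A)$ and $UDh(A)$ differ only in the number of times $h(A)$ appears, which gives
$$DU-UD=2N-2k\quad\text{on }\mathcal F_k.\tag{5.2}$$

*Proof of* (i). Let $0\le k\le N$ and $h\in\mathcal H_k$. By (5.2) and induction on $j\ge1$,
$$DU^jh=j(2N-2k-j+1)U^{j-1}h.$$
Iterating this identity, we get $D^{N-k+1}U^{N-k}h=0$ and
$$\Big\|\frac{U^{N-k}h}{(N-k)!}\Big\|^2=\binom{2N-2k}{N-k}\|h\|^2.\tag{5.3}$$
The first of these facts shows that $U^{N-k}\mathcal H_k$ is orthogonal to $U^{N-l}\mathcal H_l$ for $l<k$. By (5.1), these $N+1$ spaces span $\mathcal F_N$.

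The sum of the partial derivatives of the polynomial $\Phi h$ is $\Phi Dh=0$. So its value is unchanged when we add $1$ to every variable. If $S$ is the set of occupied sites of $\eta\in\Omega_N$, this gives
$$\Phi h(\eta)=2^k\sum_{A\subset S}h(A)=2^k\frac{U^{N-k}h(S)}{(N-k)!}.$$
Consequently $L^2(\mu_N)$ is the orthogonal sum of the spaces $\Phi\mathcal H_k$, $0\le k\le N$. By (5.3) and polarization, for $h,h'\in\mathcal H_k$,
$$\mu_N(\Phi h\,\Phi h')=\frac{\langle h,h'\rangle}{c_k},\qquad c_k:=\frac{\binom{2N}N}{4^k\binom{2N-2k}{N-k}}=\prod_{m=N-k+1}^N\Big(1-\frac1{2m}\Big).$$
Thus $\mu_N(\Phi\Pi v\cdot\Phi h)=\langle v,h\rangle=\nu(\Phi h)$ for all $h\in\mathcal H_k$. Since these functions $\Phi h$ span $L^2(\mu_N)$, (i) follows.

*Proof of* (ii). If $k=0$ then $\Pi h=h$, and if $k>N$ then $\Pi h=0$, so both cases are trivial. Let $1\le k\le N$. We have
$$1\ge c_k\ge\prod_{m=N-k+1}^N\Big(1-\frac1m\Big)=1-\frac kN,$$
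so $\|Q_kh-\Pi h\|\le\frac kN\|h\|$. By (5.1), $h-Q_kh=Uf$ for some $f\in\mathcal F_{k-1}$. By (5.2), $\|Uf\|^2\ge(2N-2k+2)\|f\|^2\ge\|f\|^2$. Hence
$$\|Uf\|^2=\langle Uf,h\rangle=\langle f,Dh\rangle\le\|Uf\|\,\|Dh\|,$$
that is, $\|h-Q_kh\|\le\|Dh\|$. ∎

## 6. Proof of Proposition 4.2

Fix $h\in\mathcal H_k$ with $\|h\|=1$, and set
$$\delta(x,y)=\|h-\tau_{x,y}h\|,\qquad \mathcal E=\langle h,-Lh\rangle=\frac12\sum_x\delta(x,x+1)^2.$$
As in [9], we compare $\mathcal E$ with the energy of long-range exchanges with rates $p_t(x,y)$. When $k\ll N$, such a jump rarely lands on an occupied site.

### 6.1. From short jumps to long jumps

We claim that $\delta$ satisfies the triangle inequality. This is the elementary three-site case of the moving particle lemma [2].

It is enough to consider distinct sites $x,y,z$. Group the sets $A$ of size $k$ into classes according to $A\setminus\{x,y,z\}$. A class in which $|A\cap\{x,y,z\}|$ is $0$ or $3$ consists of one set, fixed by all three transpositions. Any other class consists of three sets $A_x,A_y,A_z$, indexed by the site whose occupation differs from that of the other two. The transposition $\tau_{x,y}$ exchanges $A_x$ with $A_y$ and fixes $A_z$. Summing over these classes,
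$$\delta(x,y)^2=2\sum\big(h(A_x)-h(A_y)\big)^2,$$
and likewise for the other two pairs. The claim is now the triangle inequality in Euclidean space.

With Cauchy–Schwarz, the claim gives $\sum_x\delta(x,x+m)^2\le2m^2\mathcal E$ for every $m\in\mathbb Z$. We average over $m=X_t-Y_t$, whose second moment is $2t$, and obtain
$$\sum_{x,y}p_t(x,y)\delta(x,y)^2\le4t\,\mathcal E.\tag{6.1}$$

### 6.2. Moving one particle at a time

For a set $B$ of size $k-1$, define $h_B(x)=h(B\cup\{x\})$ for $x\notin B$, and $h_B(x)=0$ for $x\in B$. Each $h_B$ has zero sum because $Dh=0$, and $\sum_B\|h_B\|_2^2=k$. The spectral gap of $p_t$ therefore gives
$$k(1-e^{-\lambda t})\le\frac12\sum_{x\ne y}p_t(x,y)\sum_B\big(h_B(x)-h_B(y)\big)^2.\tag{6.2}$$
For $x\ne y$, we separate the sets $B$ which contain neither site from those which contain exactly one:
$$\sum_B\big(h_B(x)-h_B(y)\big)^2=\frac12\delta(x,y)^2+2\sum_{A\supset\{x,y\}}h(A)^2.$$
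Insert this in (6.2) and use (6.1). As each $A$ contains fewer than $k^2$ ordered pairs,
$$k(1-e^{-\lambda t})\le t\,\mathcal E+k^2\max_{x,y}p_t(x,y).$$
Put $\theta=\lambda t$. By (2.3), $\max p_t\le\frac1N(\frac12+\frac1\theta)$. So for every $\theta>0$,
$$\frac{\mathcal E}{k\lambda}\ge\frac1\theta\Big(1-e^{-\theta}-\frac kN\Big(\frac12+\frac1\theta\Big)\Big).$$
For $\theta=4$, the right-hand side is at least $\frac14(\frac14-e^{-4})>\frac1{20}$. For $\theta=(k/N)^{1/3}\le1$, it is at least $1-\frac\theta2-\frac{\theta^2}2-\theta\ge1-4\theta$. Together these give $\mathcal E\ge(1-\varepsilon_k)k\lambda$. ∎

## 7. Proof of Proposition 4.3

### 7.1. The equation for the difference

Applying the generator (2.1) to the monomial $\eta^A$ gives $\partial_tv_t=Lv_t$. This is the usual self-duality of the process [12]. On the other hand, the heat equation gives
$$\partial_tw_t(A)=\sum_{x\in A}\ \sum_{y=x\pm1}\big(u_t(y)-u_t(x)\big)u_t^{A\setminus\{x\}}.$$
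The terms with $y\notin A$ add up to $Lw_t(A)$. The others come in pairs, one pair for each edge contained in $A$. With $\nabla u(x)=u(x+1)-u(x)$, we find
$$\partial_tw_t=Lw_t+R_t,\qquad R_t(A)=\sum_{x:\ \{x,x+1\}\subset A}\big(\nabla u_t(x)\big)^2\,u_t^{A\setminus\{x,x+1\}}.$$
Source terms of this kind are familiar from the study of correlation functions (see [6]). Since $v_0=w_0$, Duhamel's formula gives
$$Q_k(w_T-v_T)=\int_0^Te^{(T-t)L}Q_kR_t\,dt.\tag{7.1}$$
This vanishes for $k\le1$, so we assume $2\le k\le N$ from now on.

### 7.2. The size of the source

We first check that
$$\|\nabla u_t\|_\infty^2\le C\Big(\frac1{1+t}+\lambda\Big)e^{-2\lambda t}.\tag{7.2}$$
For $t\le1$ this follows from (2.4). For $t>1$, let $a=\min(t,1/\lambda)$ and write $u_t=p_au_{t-a}$. The Poisson identity $\mathbb E F(X_a+1)=\mathbb E[X_aF(X_a)]/a$, Cauchy–Schwarz and (2.4) give
$$|\nabla u_t(x)|=\Big|\mathbb E\Big[\Big(\frac{X_a}a-1\Big)u_{t-a}(x+X_a-Y_a)\Big]\Big|\le\frac{\|u_{t-a}\|_\infty}{\sqrt a}\le\frac{3e^{1-\lambda t}}{\sqrt a}.$$
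This proves (7.2).

When $|A|=k$, the sum defining $R_t(A)$ has at most $k$ terms. By Cauchy–Schwarz,
$$\|R_t^{(k)}\|^2\le k\cdot2N\|\nabla u_t\|_\infty^4\,\|w_t^{(k-2)}\|^2.$$
Using (4.2), (7.2) and $1/(k-2)!\le k^2/k!$, we get
$$\|R_t^{(k)}\|\le\frac{Ck^{3/2}}{\sqrt N}\Big(\frac{(2N)^k}{k!}\Big)^{1/2}\Big(\frac1{1+t}+\lambda\Big)e^{-k\lambda t}.\tag{7.3}$$

### 7.3. Summing over the degrees

Let $\gamma_k=(1-\varepsilon_k)k\lambda$. By Proposition 4.2, $e^{(T-t)L}$ has norm at most $e^{-\gamma_k(T-t)}$ on $\mathcal H_k$. Moreover,
$$e^{-\gamma_k(T-t)}e^{-k\lambda t}\le e^{-\gamma_kT},\qquad \int_0^T\Big(\frac1{1+t}+\lambda\Big)dt\le C\log N,$$
where the second bound uses (2.5). Hence (7.1) and (7.3) give
$$\|Q_k(v_T-w_T)\|\le\frac{C\log N}{\sqrt N}\,k^{3/2}\Big(\frac{(2N)^ke^{-2\gamma_kT}}{k!}\Big)^{1/2}.\tag{7.4}$$

By (2.5) again, $(2N)^ke^{-2\gamma_kT}\le(CN^{\varepsilon_k})^k$. The two bounds in the definition of $\varepsilon_k$ give
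$$N^{\varepsilon_k}=k^{\varepsilon_k}(N/k)^{\varepsilon_k}\le k^{19/20}\sup_{y\ge1}y^{4y^{-1/3}}\le Ck^{19/20}.$$
Since $k!\ge(k/e)^k$, summing (7.4) over $k$ yields
$$\sum_{k=0}^N\|Q_k(v_T-w_T)\|\le\frac{C\log N}{\sqrt N}\sum_{k\ge2}k^{3/2}\big(Ck^{-1/20}\big)^{k/2}.$$
The series converges and does not depend on $N$. This proves Proposition 4.3, and completes the proof of Theorem 2.1. ∎
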